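\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\MET}{\mathcal{MET}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\st}{\mathrm{st}}

\title{\Large\bf A short proof that negatively curved bundles with hyperbolic
fibers can have infinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bustamante, Farrell and Jiang showed that every closed hyperbolic manifold of
large dimension $n$ has finite covers $M$ for which
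$\T^{<0}(M)\to B\Diff_0(M)$ is nonzero on a rational homotopy group of degree
greater than $n$. We give a simpler proof. The negatively curved metrics are
written down by a formula, and the order of the bundle is detected by a single
Pontryagin number, which we compute using the sphere at infinity.
\end{abstract}

\section{Introduction}

Let $M$ be a closed connected manifold that admits a metric of negative
sectional curvature. Write $\MET(M)$ for its space of Riemannian metrics,
$\MET^{<0}(M)$ for the subspace of negatively curved ones, and $\Diff_0(M)$ for
the group of diffeomorphisms homotopic to the identity. The group
$\mathcal{D}_0(M)=\R^+\times\Diff_0(M)$ acts on metrics by scaling and pushing
forward. The quotients
\[
\T(M)=\MET(M)/\mathcal{D}_0(M),\qquad
\T^{<0}(M)=\MET^{<0}(M)/\mathcal{D}_0(M)
\]
are the \textit{Teichm\"uller spaces} of all metrics and of negatively curved
metrics. The action is free and $\T(M)$ is a classifying space for $\Diff_0(M)$
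\cite[Lemma 1.1]{FO09}. For $i\geq2$ we identify $\pi_i\T(M)$ with
$\pi_{i-1}\Diff_0(M)$ by the connecting homomorphism. In terms of bundles, the
inclusion $F:\T^{<0}(M)\to\T(M)$ takes a fiber homotopically trivialized
$M$-bundle with negatively curved fibers and forgets the metrics.

Farrell and Ontaneda \cite{FO09} found hyperbolic manifolds for which the image
of $F_*$ contains nonzero elements of finite order. In degrees that are small
compared with $\dim M$, elements of infinite order do not occur \cite{BFJb}.
Bustamante, Farrell and Jiang discovered that they do occur in higher degrees.
Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{BFJa}}]\label{main}
There is a constant $c$ with the following property. Every closed real
hyperbolic manifold $M$ of dimension $n\geq c$ has a finite cover $\tilde M$ such
that, for all finite covers $\hat M$ of $\tilde M$,
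\[
F_*\otimes\Q:\ \pi_i\T^{<0}(\hat M)\otimes\Q\longrightarrow
\pi_i\T(\hat M)\otimes\Q
\]
is nonzero for some $i\in[n+1,2n]$. One may take $i=n+1$ if $n$ is odd and
$i=n+3$ if $n$ is even.
\end{theorem}

The bundles come from diffeomorphisms of discs. Put $I=[0,1]$ and $\D^d=I^d$.
Let $\Diff(\D^d,\partial)$ consist of the diffeomorphisms that are the identity
near the boundary; requiring this only on the boundary gives the same homotopy
groups. We represent a class in $\pi_j\Diff(\D^d,\partial)$ by a smooth family
$f_b$, $b\in I^j$, which is supported in a fixed compact subset of the interior
and equals the identity for $b$ near $\partial I^j$. Writing
$b=(a,t)\in I^{j-1}\times I$, the \textit{Gromoll homomorphism} is
\[
\alpha:\pi_j\Diff(\D^d,\partial)\to\pi_{j-1}\Diff(\D^{d+1},\partial),\qquad
(\alpha f)_a(z,t)=(f_{a,t}(z),t).
\]
In \cite{BFJa}, Theorem \ref{main} is deduced from the following criterion,
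stated there for $i\geq n+2$ in our indexing. We do not need the criterion, but
our method proves it too.

\begin{theorem}[{\cite[Theorem 1.3]{BFJa}}]\label{criterion}
Let $i\geq n\geq 2$, and suppose that
\[
\alpha\circ\alpha:\pi_i\Diff(\D^{n-1},\partial)\to
\pi_{i-2}\Diff(\D^{n+1},\partial)
\]
is rationally nonzero. Then every closed real hyperbolic $n$-manifold has a
finite cover $\tilde M$ such that $F_*\otimes\Q$ is nonzero in degree $i$ for all
finite covers of $\tilde M$.
\end{theorem}

Our proof of Theorem \ref{main} uses the same bundles as \cite{BFJa}. It also
takes from the literature the same two results about discs and Euclidean spaces:
Morlet's theorem (Theorem \ref{morlet}) and Weiss's theorem on Pontryagin classes
(Theorem \ref{weiss}). The simplification is in the two steps that concern $M$.

\begin{itemize}
\item To show that the bundle has infinite order, \cite{BFJa} passes to a stably
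parallelizable cover by a theorem of Sullivan \cite{Sul79}, and then to its
product with a circle. There it applies smoothing theory for closed manifolds and
a theorem of Ferry and Weinberger from controlled topology \cite{FW91}. We use
none of these. We show that a trivialization of the bundle would produce a closed
manifold with a Pontryagin number that is both zero and nonzero.
\item To obtain the metrics, \cite{BFJa} quotes \cite[Theorem 2]{FO09}. We give a
formula for them and check their curvature by one rescaling.
\end{itemize}

\begin{rmk}
The ideas behind these steps have earlier sources. The use of the sphere at
infinity to study tangent bundles goes back to Farrell and Hsiang \cite{FH81}.
Lemma \ref{infinity} is an elementary instance of the tangentiality of
\cite{FW91}, and close relatives of it appear in \cite{FG,BFJ16,BFJb}. Relative
Pontryagin classes are used in \cite[\S6]{Wei21}. The metrics of Section
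\ref{se:metrics} are a family version of those of Farrell and Jones \cite{FJ89},
and the rescaled charts are like those of \cite{Ont20}.
\end{rmk}

The two steps occupy Sections \ref{se:order} and \ref{se:metrics}. Theorem
\ref{main} is proved in Section \ref{se:weiss}, and Theorem \ref{criterion} in
Section \ref{se:criterion}.

\section{Elements of infinite order in $\pi_*\T(M)$}\label{se:order}

Let $\Top(d)$ be the group of homeomorphisms of $\R^d$. We identify microbundles
with $\R^d$-bundles \cite{Kis64}, and write $\tau X$ for the vertical tangent
microbundle of a topological manifold bundle $X$. If $X$ is obtained by clutching
two trivial bundles with smooth fibers by homeomorphisms $h_b$, then $\tau X$ is
clutched by the germs of $h_b\times h_b$ along the diagonal. If these germs are
smooth over a subspace $X_0\subset X$, their derivatives make $\tau X|_{X_0}$ a
vector bundle. In that case $\tau X$ is classified by a map of pairs
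$(X,X_0)\to(B\Top(d),BO(d))$.

We recall Morlet's theorem in these terms. Let
$x=[f]\in\pi_j\Diff(\D^d,\partial)$ with $j\geq1$. By the Alexander trick the
family $f$ is null-homotopic through homeomorphisms, uniquely up to homotopy. So
there are homeomorphisms $H_{b,u}$ of $\D^d$, for $(b,u)\in I^j\times I$,
supported in a fixed compact subset of the interior, such that $H_{b,0}=f_b$, and
$H_{b,u}=\id$ if $u=1$ or $b$ is near $\partial I^j$. Use $H$ to clutch the
trivial $\D^d$-bundles over $I^{j+1}\times[-1,0]$ and $I^{j+1}\times[0,1]$. The
total space $W$ is a bundle over a cube, hence a ball of dimension $d+j+2$. The
clutching germs are smooth over $\partial W$. Thus $\tau W$ defines an element
\[
\mu_d(x)\in\pi_{d+j+2}(B\Top(d),BO(d)).
\]

\begin{theorem}[Morlet; {\cite[Theorem 4.4]{BL74}, \cite[Essay V, \S3]{KS77}}]
\label{morlet}
For $d\geq5$ and $j\geq1$, the map
$\mu_d:\pi_j\Diff(\D^d,\partial)\to\pi_{d+j+2}(B\Top(d),BO(d))$ is an
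isomorphism.
\end{theorem}

Let $\st$ denote stabilization by a trivial line. The next fact is due to
Burghelea \cite[Theorem 1.3]{Bur73}; we include the argument.

\begin{lemma}\label{gromoll}
For $j\geq2$ we have $\mu_{d+1}(\alpha x)=\pm\,\st\,\mu_d(x)$.
\end{lemma}

\begin{proof}
Write the parameter of $H$ as $(w,t)$, where $t$ is the last coordinate of $b$.
Then $(z,t)\mapsto(H_{w,t}(z),t)$ is a null-homotopy of $\alpha f$ of the required
kind. It produces the same ball $W$, with $t$ now counted as a fiber coordinate.
For $0\leq\rho\leq1$ consider the clutching germs
\[
(z,t;\,z',t')\longmapsto
\bigl(H_{w,t}(z),\,t;\ H_{w,\,t+\rho(t'-t)}(z'),\,t'\bigr).
\]
They define $\st\,\mu_d(x)$ when $\rho=0$ and $\mu_{d+1}(\alpha x)$ when $\rho=1$,
up to the orientation of $W$. For every $\rho$ they are smooth over $\partial W$,
because there they are either the identity or formed from the smooth family $f$.
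\end{proof}

For the rest of the section, $M=\Hy^n/\Gamma$ is a closed hyperbolic manifold with
$n\geq5$, and $i\geq2$.

\begin{lemma}\label{infinity}
Let $X\to S^{i+1}$ be the $M$-bundle clutched by a continuous family of
homeomorphisms $h_b$, $b\in S^i$, with $h_*=\id$ at the base point. Then $X$
retracts onto a fiber by a map $q:X\to M$, and $\tau X\cong q^*TM$ as
$\R^n$-bundles.
\end{lemma}

\begin{proof}
As $S^i$ is simply connected, $h$ lifts to a family $\tilde h_b$ of
homeomorphisms of $\Hy^n$ with $\tilde h_*=\id$. By uniqueness of lifts, these
commute with $\Gamma$. Clutching by them gives the universal cover $\tilde X$.
Since $M$ is aspherical, $\tilde X$ is pulled back from $\Hy^n\to M$ along a
retraction $q:X\to M$.

By compactness of $S^i\times M$, the $\tilde h_b$ move points by a uniformly
bounded distance. They therefore extend, continuously in $b$, to homeomorphisms
of the closed ball $\overline{\Hy}{}^n$ that are the identity on the sphere at
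infinity.

Consider the closed disc bundle
$U=(\Hy^n\times\overline{\Hy}{}^n)/\Gamma\to M$, where the projection uses the
first factor. The exponential map identifies its interior with $TM$. We can
clutch two copies of $\D^{i+1}\times U$ in two ways to get a disc bundle over $X$.
\begin{itemize}
\item Clutching by $\tilde h_b\times\tilde h_b$ gives a disc bundle whose
interior, near the diagonal section, is $\tau X$.
\item Clutching by $\tilde h_b\times\id$ gives
$(\tilde X\times\overline{\Hy}{}^n)/\Gamma=q^*U$.
\end{itemize}
The two have the same boundary sphere bundle. By the Alexander trick, restriction
from the homeomorphisms of a disc to those of its boundary is a homotopy
equivalence. So the two disc bundles are isomorphic, and so are their interiors.
\end{proof}

Fix a smooth embedding $\D^n\subset M$, and let
$\iota:\Diff(\D^n,\partial)\to\Diff_0(M)$ be extension by the identity.

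\begin{lemma}\label{closeup}
Let $x\in\pi_{i-1}\Diff(\D^n,\partial)$ satisfy $\iota_*x=0$. Then there are a
bundle $X\to S^{i+1}$ as in Lemma \ref{infinity}, a ball $W\subset X$ of
codimension zero and, with $X_0=X\smallsetminus\operatorname{int}W$, a map
\[
\kappa:(X,X_0)\to(B\Top(n),BO(n))
\]
that classifies $\tau X$ and restricts to $\mu_n(x)$ on $(W,\partial W)$.
\end{lemma}

\begin{proof}
Take the family $H$, parametrized by $I^i$, that defines $\mu_n(x)$, and extend it
by the identity to $M$. Its restriction to $\partial I^i$ represents
$\iota_*x=0$, so it also extends to a map $K:I^i\to\Diff_0(M)$. Let $X$ be
clutched by $h=H\cup K$ along the equator $S^i=I^i\cup_\partial I^i$. Choose a
bicollar $S^i\times[-1,1]$ of the equator. Over the part $I^i\times[-1,1]$
belonging to $H$, the points with fiber coordinate in $\D^n$ form the ball $W$
that defines $\mu_n(x)$. Outside the interior of $W$ the clutching germs are
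smooth, which gives $\kappa$.
\end{proof}

Let $p_k\in H^{4k}(B\Top(d);\Q)$ be the topological Pontryagin class. It is stable
and restricts to the usual class on $BO(d)$.

\begin{prop}\label{order}
Suppose that $M$ is orientable, $i\geq n$ and $n+i+1=4k$. Let
$x\in\pi_{i-1}\Diff(\D^n,\partial)$ be such that $\mu_n(x)$ is the image of a
class $\xi\in\pi_{4k}B\Top(n)$ with $\langle p_k,\xi\rangle\neq0$. Then $\iota_*x$
has infinite order in $\pi_{i-1}\Diff_0(M)=\pi_i\T(M)$.
\end{prop}

\begin{proof}
Every nonzero multiple of $x$ satisfies the same hypothesis, so it is enough to
show that $\iota_*x\neq0$. Suppose otherwise, and take $X$, $W$ and $\kappa$ from
Lemma \ref{closeup}. Then $X$ is a closed orientable $4k$-manifold.

Since $2k>n$, the class $p_k$ vanishes on $BO(n)$. So it lifts to a class
$\bar p\in H^{4k}(B\Top(n),BO(n);\Q)$. The image of $[X]$ in $H_{4k}(X,X_0)$ is
$\pm[W,\partial W]$, and therefore
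\[
\langle p_k(\tau X),[X]\rangle
=\pm\langle\kappa^*\bar p,[W,\partial W]\rangle
=\pm\langle\bar p,\mu_n(x)\rangle
=\pm\langle p_k,\xi\rangle\neq0 .
\]
But Lemma \ref{infinity} gives $p_k(\tau X)=q^*p_k(TM)$, and this is zero because
$4k>\dim M$.
\end{proof}

\section{Realizing Gromoll classes by negatively curved metrics}\label{se:metrics}

The following statement is also \cite[Lemma 3.1]{BFJa}, where it is derived from
\cite[Theorem 2]{FO09}. We prove it directly.

\begin{prop}\label{metrics}
Let $i\geq2$ and $y\in\pi_i\Diff(\D^{n-1},\partial)$. There is $R>0$ such that,
if a closed hyperbolic $n$-manifold $(M,g)$ contains an embedded geodesic ball of
radius $3R$, then for a suitable embedding $\D^n\subset M$ the class
$\iota_*\alpha y$ lies in the image of $F_*:\pi_i\T^{<0}(M)\to\pi_i\T(M)$.
\end{prop}

\begin{proof}
Represent $y$ by a family $f_b$, with $b=(a,s)\in I^{i-1}\times I$. Embed
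$\D^{n-1}$ in $S^{n-1}$ and extend $f_b$ by the identity. Let $\sigma$ be the
round metric on $S^{n-1}$. Choose a smooth function $\lambda:\R\to I$ that is $0$
on $(-\infty,\frac14]$ and $1$ on $[\frac34,\infty)$, and put
\[
\sigma_{b,t}=(1-\lambda(t))\,\sigma+\lambda(t)\,(f_b)_*\sigma .
\]
This family of metrics does not depend on $R$ or $M$.

In polar coordinates $(\theta,r)$ on the ball,
$g=dr^2+\sinh^2(r)\,\sigma$. On the annulus $A=S^{n-1}\times[R,2R]$ set
$t=r/R-1\in I$. This identifies $\D^n=\D^{n-1}\times I$ with a subset of $A$.
Define on $A$
\[
\gamma_b=dr^2+\sinh^2(r)\,\sigma_{b,t},\qquad
\Phi_{a,s}(\theta,r)=\bigl(f_{a,\,s\lambda(t)}(\theta),\,r\bigr),\qquad
g_b=\Phi_b^*\gamma_b .
\]
Near $r=R$ we have $\Phi_b=\id$ and $\gamma_b=g$. Near $r=2R$ we have
$\Phi_b=f_b\times\id$ and $\gamma_b=(f_b\times\id)_*g$. So $g_b=g$ near both ends
of $A$, and $g_b$ extends by $g$ to a metric on $M$.

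\medskip
\noindent\textbf{Claim:} As $R\to\infty$, the sectional curvatures of $\gamma_b$,
and hence of $g_b$, tend to $-1$ uniformly in $b$ and in the tangent plane.

\medskip
\noindent\textit{Proof of Claim.}
Otherwise there are $R_l\to\infty$, parameters $b_l$, and planes at points
$(\theta_l,r_l)$ whose curvatures stay away from $-1$. Put $t_l=r_l/R_l-1$. After
passing to a subsequence, $(b_l,t_l,\theta_l)$ converges to some
$(b_\infty,t_\infty,\theta_\infty)$. In a chart around $\theta_\infty$, substitute
$\theta=\theta_l+v/\sinh r_l$ and $r=r_l+u$. The metric $\gamma_{b_l}$ becomes
\[
du^2+\frac{\sinh^2(r_l+u)}{\sinh^2 r_l}\;
\sigma_{b_l,\;t_l+u/R_l}\Bigl(\theta_l+\frac{v}{\sinh r_l}\Bigr)(dv,dv).
\]
On $|u|,|v|\leq1$ this converges in $C^2$ to
$du^2+e^{2u}\,\sigma_{b_\infty,t_\infty}(\theta_\infty)(dv,dv)$. Since
$\sigma_{b_\infty,t_\infty}(\theta_\infty)$ is a constant inner product, the limit
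is hyperbolic space in horospherical coordinates. This contradiction proves the
claim.

\medskip
Fix $R$ so large that all $g_b$ are negatively curved. For $b\in\partial I^i$ we
have $f_b=\id$, so $\gamma_b=g$ and $g_b=\Phi_b^*g$. On every face other than
$s=1$ we have $\Phi_b=\id$. On the face $s=1$, the family $\Phi_{a,1}$ is
$\iota(\alpha f)_a$ with $t$ reparametrized by $\lambda$, so it represents
$\iota_*\alpha y$. Thus $b\mapsto[g_b]$ is a map
$(I^i,\partial I^i)\to(\T^{<0}(M),[g])$. By the definition of the connecting
homomorphism, $F_*$ sends its class to $\pm\iota_*\alpha y$.
\end{proof}

\begin{lemma}\label{covers}
For every $R>0$, a closed hyperbolic manifold $\Hy^n/\Gamma$ has a finite cover
all of whose finite covers are orientable and contain an embedded geodesic ball
of radius $3R$.
\end{lemma}

\begin{proof}
Fix $o\in\Hy^n$. Only finitely many nontrivial elements of $\Gamma$ move $o$ by at
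most $6R$. As a finitely generated linear group, $\Gamma$ is residually finite. So
it has an orientation preserving subgroup of finite index that contains none of
these elements. The ball of radius $3R$ about $o$ embeds in the quotient of
$\Hy^n$ by any subgroup of this subgroup.
\end{proof}

\section{The classes provided by Weiss's theorem}\label{se:weiss}

\begin{theorem}[Weiss {\cite[Theorem 1.1.1 and \S6]{Wei21}}]\label{weiss}
There are constants $c_1,c_2>0$ such that, whenever $m\geq c_1$ and
$0<l<5m/4-c_2$, the class $p_{m+l}$ evaluates nontrivially on
$\pi_{4m+4l}B\Top(2m)$.
\end{theorem}

We need only the cases $l=1$ and $l=2$.

\begin{proof}[Proof of Theorem \ref{main}]
Put $m=\lfloor(n-1)/2\rfloor$, $k=\lfloor n/2\rfloor+1$ and $i=4k-n-1$. If $n$ is
odd then $k=m+1$ and $i=n+1$. If $n$ is even then $k=m+2$ and $i=n+3$. Choose
$c\geq6$ so large that $n\geq c$ implies $m\geq c_1$ and $2<5m/4-c_2$.

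Since $2m\leq n-1$, Theorem \ref{weiss} and stabilization give a class
$\xi\in\pi_{4k}B\Top(n-1)$ with $\langle p_k,\xi\rangle\neq0$. By Theorem
\ref{morlet}, its image in $\pi_{4k}(B\Top(n-1),BO(n-1))$ is $\mu_{n-1}(y)$ for
some $y\in\pi_i\Diff(\D^{n-1},\partial)$. By Lemma \ref{gromoll},
$\mu_n(\alpha y)$ is the image of $\pm\,\st\,\xi$. So $x=\alpha y$ satisfies the
hypothesis of Proposition \ref{order}.

Take $R$ from Proposition \ref{metrics} for this $y$, and take $\tilde M$ from
Lemma \ref{covers}. For any finite cover $\hat M$ of $\tilde M$, the class
$\iota_*\alpha y\in\pi_i\T(\hat M)$ lies in the image of $F_*$ by Proposition
\ref{metrics}, and it has infinite order by Proposition \ref{order}. Hence
$F_*\otimes\Q\neq0$ in degree $i$.
\end{proof}

\begin{rmk}
Krannich and Kupers \cite[Theorem A]{KK25} have shown that $p_k$ evaluates
nontrivially on $\pi_{4k}B\Top(d)$ for all $d\geq6$ and $k\geq1$. With their
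result in place of Theorem \ref{weiss}, the same proof gives $c=7$ and applies to
each $i>n$ with $n+i+1\equiv0\pmod4$.
\end{rmk}

\section{The criterion in terms of the Gromoll map}\label{se:criterion}

This section is not used in the proof of Theorem \ref{main}. The classes in
Theorem \ref{criterion} are not assumed to be detected by $p_k$, so we replace the
Pontryagin number by a collapse map, as in \cite[Lemma 2.1]{BFJa}. For this we
quote Sullivan's theorem that every closed real hyperbolic manifold has a stably
parallelizable finite cover (\cite[p.~553]{Sul79}; see also \cite{Oku01}).

\begin{proof}[Proof of Theorem \ref{criterion}]
The group $\Diff(\D^d,\partial)$ is weakly contractible for $d\leq3$
\cite{Sma59,Hat83}, so the hypothesis forces $n\geq5$. Choose
$y\in\pi_i\Diff(\D^{n-1},\partial)$ such that $\alpha\alpha y$ has infinite order.
By Sullivan's theorem, Lemma \ref{covers} and Proposition \ref{metrics}, it
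suffices to apply the following assertion to the multiples $x$ of $\alpha y$:
\textit{if $M$ is a stably parallelizable closed hyperbolic $n$-manifold and
$x\in\pi_{i-1}\Diff(\D^n,\partial)$ satisfies $\iota_*x=0$, then $\alpha x=0$.}

Take $X$, $W$ and $\kappa$ from Lemma \ref{closeup}, and let $M\subset X_0$ be the
fiber over a pole of $S^{i+1}$. The vector bundle $TM\oplus\R$ is trivial. So
$\st\circ\kappa$ can be deformed, as a map of pairs, to be constant on $M$. It
then descends to
\[
\bar\kappa:(X/M,X_0/M)\to(B\Top(n+1),BO(n+1)).
\]
By Lemma \ref{infinity}, $\tau X\oplus\R$ is trivial, so the composite
$X\to X/M\to B\Top(n+1)$ is null-homotopic. As $M$ is a retract of $X$, the Puppe
sequence shows that $X/M\to B\Top(n+1)$ is itself null-homotopic.

Put $N=n+i+1$. We have
$X/M\cong(\D^{i+1}\times M)/(\partial\D^{i+1}\times M)$. Since $i\geq n$, the
manifold $M$ embeds in $S^N$ with trivial normal bundle, and collapsing onto a
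tubular neighborhood gives a map $S^N\to X/M$ of degree one. The space $X/M$ is
simply connected and is obtained from $X_0/M$ by attaching the $N$-cell $W$. By
the relative Hurewicz theorem, the collapse map therefore represents $\pm[W]$ in
$\pi_N(X/M,X_0/M)\cong\mathbb{Z}$. Since $\bar\kappa$ kills $\pi_N(X/M)$, it kills
$[W]$, which says that $\st\,\mu_n(x)=0$. Lemma \ref{gromoll} and Theorem
\ref{morlet} now give $\alpha x=0$.
\end{proof}

{\footnotesize
\begin{thebibliography}{BFJ17b}

\bibitem[BFJ16]{BFJ16}
M.~Bustamante, F.~T. Farrell and Y.~Jiang.
Rigidity and characteristic classes of smooth bundles with nonpositively curved
fibers. arXiv:1602.01373, 2016.

\bibitem[BFJ17a]{BFJa}
M.~Bustamante, F.~T. Farrell and Y.~Jiang.
On negatively curved bundles with hyperbolic fibers outside the Igusa stable
range. arXiv:1711.11404, 2017.

\bibitem[BFJ17b]{BFJb}
M.~Bustamante, F.~T. Farrell and Y.~Jiang.
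Negatively curved bundles in the Igusa stable range. arXiv:1711.11315, 2017.

\bibitem[BL74]{BL74}
D.~Burghelea and R.~Lashof.
The homotopy type of the space of diffeomorphisms. I, II.
{\em Trans. Amer. Math. Soc.}, 196:1--36 and 37--50, 1974.

\bibitem[Bur73]{Bur73}
D.~Burghelea.
On the homotopy type of $\Diff(M^n)$ and connected problems.
{\em Ann. Inst. Fourier}, 23(2):3--17, 1973.

\bibitem[FG14]{FG}
F.~T. Farrell and A.~Gogolev.
On bundles that admit fiberwise hyperbolic dynamics. arXiv:1403.4221, 2014.

\bibitem[FH81]{FH81}
F.~T. Farrell and W.~C. Hsiang.
On Novikov's conjecture for nonpositively curved manifolds. I.
{\em Ann. of Math. (2)}, 113:199--209, 1981.

\bibitem[FJ89]{FJ89}
F.~T. Farrell and L.~E. Jones.
Negatively curved manifolds with exotic smooth structures.
{\em J. Amer. Math. Soc.}, 2:899--908, 1989.

\bibitem[FO09]{FO09}
F.~T. Farrell and P.~Ontaneda.
The Teichm\"uller space of pinched negatively curved metrics on a hyperbolic
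manifold is not contractible. {\em Ann. of Math. (2)}, 170:45--65, 2009.

\bibitem[FW91]{FW91}
S.~C. Ferry and S.~Weinberger.
Curvature, tangentiality, and controlled topology.
{\em Invent. Math.}, 105:401--414, 1991.

\bibitem[Hat83]{Hat83}
A.~E. Hatcher.
A proof of the Smale conjecture, $\Diff(S^3)\simeq O(4)$.
{\em Ann. of Math. (2)}, 117:553--607, 1983.

\bibitem[Kis64]{Kis64}
J.~M. Kister.
Microbundles are fibre bundles. {\em Ann. of Math. (2)}, 80:190--199, 1964.

\bibitem[KK25]{KK25}
M.~Krannich and A.~Kupers.
Pontryagin--Weiss classes and a rational decomposition of spaces of
homeomorphisms. arXiv:2504.20265, 2025.

\bibitem[KS77]{KS77}
R.~C. Kirby and L.~C. Siebenmann.
{\em Foundational essays on topological manifolds, smoothings, and
triangulations}. Ann. of Math. Studies 88, Princeton University Press, 1977.

\bibitem[Oku01]{Oku01}
B.~Okun.
Nonzero degree tangential maps between dual symmetric spaces.
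{\em Algebr. Geom. Topol.}, 1:709--718, 2001.

\bibitem[Ont20]{Ont20}
P.~Ontaneda.
Riemannian hyperbolization.
{\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 131:1--72, 2020.

\bibitem[Sma59]{Sma59}
S.~Smale.
Diffeomorphisms of the $2$-sphere.
{\em Proc. Amer. Math. Soc.}, 10:621--626, 1959.

\bibitem[Sul79]{Sul79}
D.~Sullivan.
Hyperbolic geometry and homeomorphisms.
In {\em Geometric topology (Athens, Ga., 1977)}, pages 543--555. Academic Press,
1979.

\bibitem[Wei21]{Wei21}
M.~S. Weiss.
Rational Pontryagin classes of Euclidean fiber bundles.
{\em Geom. Topol.}, 25:3351--3424, 2021. Preprint version: Dalian notes on
rational Pontryagin classes, arXiv:1507.00153.

\end{thebibliography}
}
\end{document}
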